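\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[total={5.8in, 8.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{On the stability criterion for integrate-and-fire networks with synaptic depression: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the McKean--Vlasov equation for a large network of integrate-and-fire neurons with short-term synaptic depression. Cormier, L\"ocherbach and Schmutz showed that an invariant measure is locally exponentially stable when the Laplace transform of a linear response function avoids the value $1$ on a half-plane. We give a short, self-contained proof. The input received by a neuron solves an exact Volterra equation, whose kernel is close to the response function as long as the law of the neuron is weakly close to equilibrium. One weighted $L^2$ inequality then controls the solution for all times. The only estimate needed on the model is a gradient bound for a neuron with constant input. Finite-time stability estimates, second-order expansions and the Paley--Wiener theorem are not used, and two of the original hypotheses are removed.
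\end{abstract}

\section{Introduction}
\subsection{Spiking neurons with depressing synapses}
We describe a neuron by a point $Y_t=(V_t,X_t)$ of $E:=\R\times[0,1]$. The first coordinate is its membrane potential. The second is its fraction of available synaptic resources, as in the model of Tsodyks and Markram \cite{TM}. Spikes occur at rate $f(V_{t-})$. Each of them sends the potential to $0$ and consumes a proportion $U\in(0,1)$ of the resources, which recover with time constant $\tau>0$. Under a deterministic input $(a_t)_{t\ge0}$, the dynamics is
\begin{equation}\label{eq:sde}
\begin{aligned}
\dd V_t&=(b(V_t)+a_t)\,\dd t-V_{t-}\,\dd Z_t,\qquad
\dd X_t=\frac{1-X_t}{\tau}\,\dd t-UX_{t-}\,\dd Z_t,\\
Z_t&=\int_{(0,t]\times\R_+}\one_{\{z\le f(V_{s-})\}}N(\dd s,\dd z).
\end{aligned}
\end{equation}
Here $N$ is a Poisson measure with Lebesgue intensity, independent of $Y_0$. In the mean-field limit of a network with synaptic weight $J\in\R$, the input is produced by the population itself:
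\begin{equation}\label{eq:closure}
a_t=\E\,h(Y_t),\qquad h(v,x):=Jxf(v).
\end{equation}
We call \eqref{eq:sde}--\eqref{eq:closure} the non-linear equation, and write $\mu_t$ for the law of $Y_t$.

\subsection{Relation to previous work}
The stability criterion proved below is the main result of Cormier, L\"ocherbach and Schmutz \cite[Theorem 2.9]{CLS}. We know of no proof other than theirs. It adapts a method developed by Cormier for diffusions \cite{Cor} and for neurons without plasticity \cite{MNA}; see \cite{CC} for a recent development of that method, and \cite{CCR} for a related criterion for the noisy integrate-and-fire equation.

The proof in \cite{CLS} first controls, on bounded time intervals, how the law depends on the input and on the initial condition. This takes eleven lemmas, based on time-inhomogeneous integral equations. A coupling gives the ergodicity of the process with constant input, and a system of renewal equations shows that the derivative of its mean output is Lipschitz. These results yield a linearization with a quadratic error on each interval $[0,T]$. The linearized equation is solved by means of the Paley--Wiener theorem, and the resulting estimate is iterated over successive intervals. For the details of the last three steps, \cite{CLS} refers to \cite{MNA,Cor}.

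We keep two devices of \cite{CLS,MNA}, and prove both again. One is conditioning on the first spike (see also \cite{CTV}), which turns uniform decay into decay of the gradient. The other is the perturbation formula \eqref{eq:duhamel}. The remaining tools are classical. Doeblin's condition was used for neuronal populations in \cite{CY,DG}. A Volterra equation is combined with a bootstrap in work on Landau damping, for instance \cite{FGG}, and weighted $L^2$ bounds for such equations appear in \cite{MV}. The way we absorb the error is the small-gain argument of control theory \cite{Zames}; compare also the linearization principle of \cite{Miller}.

\subsection{Long-time behavior from a first-order estimate}
Let $\mu_\infty$ be an invariant measure, $\alpha$ the corresponding input, and $P_t$ the semigroup of \eqref{eq:sde} for $a\equiv\alpha$. The deviation $k_t=a_t-\alpha$ satisfies exactly
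\[
k_t=\langle P_th,\mu_0-\mu_\infty\rangle+\int_0^t\langle\partial_vP_{t-s}h,\mu_s\rangle\,k_s\,\dd s .
\]
We treat this identity as a \emph{linear} equation for $k$, and do not expand it in the initial perturbation. Replacing $\mu_s$ by $\mu_\infty$ turns its kernel into the response function. The error made on the kernel needs no rate: it only has to be small in a weighted $L^1$ norm, and this follows from weak convergence and dominated convergence.

No constant in this argument depends on a time horizon. The finite-time theory, the Lipschitz bound on the derivative, the quadratic error and the iteration therefore all disappear. By working in $L^2$, we can invert the convolution with Plancherel's identity alone. Finally, the gradient bound follows from a minorization of the potential, without any coupling or any formula for $\mu_\infty$.

\subsection{Organization of the paper}
The assumptions and results are in Section~\ref{sec:results}, and the whole proof is in Section~\ref{sec:proofs}. Section~\ref{sec:comparison} checks that our statement contains that of \cite{CLS}. The appendix recalls why the non-linear equation is well posed. Neither of these last two parts is used in the proof.

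\subsection*{Notations}
We give $E$ the distance $|v-\tilde v|+|x-\tilde x|$, and set $\langle g,\mu\rangle=\int g\,\dd\mu$ and $\osc g=\sup g-\inf g$. Let $C^1_b$ be the space of $g\in C^1(E)$ for which
\[
\|g\|_{BL}:=\max\{\|g\|_\infty,\|\partial_vg\|_\infty,\|\partial_xg\|_\infty\}<\infty .
\]
By mollification, the bounded-Lipschitz distance between probability measures is
\[
d_{BL}(\mu,\nu)=\sup\{\langle g,\mu-\nu\rangle:\ g\in C^1_b,\ \|g\|_{BL}\le1\}.
\]
Convergence for $d_{BL}$ implies weak convergence, by the portmanteau theorem. For functions on $\R_+$ we write $(p*q)(t)=\int_0^tp(t-s)q(s)\,\dd s$.

\section{Statements of the main results}\label{sec:results}
\begin{assumption}\label{ass:reg}
The functions $b:\R\to\R$ and $f:\R\to\R_+$ are $C^1$, and $f$, $f'$, $b'$ are bounded.
\end{assumption}
Only the atoms of $N$ with $z\le\|f\|_\infty$ matter, and they are finitely many on bounded time intervals. For a bounded measurable input, \eqref{eq:sde} thus has a unique solution, built from one atom to the next. At any fixed time, this solution is almost surely continuous.

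We fix an invariant probability measure $\mu_\infty$ of the non-linear equation, and put $\alpha:=\langle h,\mu_\infty\rangle$.

\subsection*{The equation with constant input}
Let $\PP_y$ and $\E_y$ refer to the Markov process \eqref{eq:sde} with $a\equiv\alpha$ and $Y_0=y$, and let $P_tg(y)=\E_y\,g(Y_t)$. The stationary solution of the non-linear equation has input $\alpha$, so that $\mu_\infty P_t=\mu_\infty$. Between spikes the process follows the flow $(\varphi_t(v),\psi_t(x))$, where
\[
\partial_t\varphi_t(v)=b(\varphi_t(v))+\alpha,\quad\varphi_0(v)=v,\qquad\psi_t(x)=1+(x-1)e^{-t/\tau}.
\]
Since $b$ is $C^1$, so is $(t,v)\mapsto\varphi_t(v)$.

\begin{assumption}\label{ass:flow}
For this value of $\alpha$, the maps $\varphi_t$ are Lipschitz uniformly in $t\ge0$, and
\begin{equation}\label{eq:rate}
\liminf_{t\to\infty}\ \inf_{v\in\R}\ \frac1t\int_0^tf(\varphi_s(v))\,\dd s>0 .
\end{equation}
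\end{assumption}

\begin{proposition}\label{prop:grad}
Let Assumptions~\ref{ass:reg} and~\ref{ass:flow} hold. For $g\in C^1_b$, the function $(t,y)\mapsto P_tg(y)$ is $C^1$ on $\R_+\times E$. There are $C_*\ge1$ and $\lambda_*>0$, independent of $g$, such that
\begin{equation}\label{eq:grad}
\|P_tg-\langle g,\mu_\infty\rangle\|_{BL}\le C_*e^{-\lambda_*t}\|g\|_{BL},\qquad t\ge0 .
\end{equation}
\end{proposition}

\subsection*{Stability for the non-linear equation}
Let $(C_*,\lambda_*)$ be any pair as in Proposition~\ref{prop:grad}. Since $h\in C^1_b$, the response function
\[
\Theta_\alpha(t):=\langle\partial_vP_th,\mu_\infty\rangle=J\int_E\partial_v\E_{(v,x)}[X_tf(V_t)]\,\mu_\infty(\dd v,\dd x)
\]
is continuous and is $O(e^{-\lambda_*t})$. Hence $\widehat\Theta_\alpha(z)=\int_0^\infty e^{-zt}\Theta_\alpha(t)\,\dd t$ is defined for $\Re z>-\lambda_*$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:reg} and~\ref{ass:flow} hold. Suppose that, for some $\lambda'\in(0,\lambda_*]$,
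\[
\widehat\Theta_\alpha(z)\ne1\quad\text{whenever }\Re z>-\lambda' .
\]
Then for every $\lambda\in(0,\lambda')$ there are $C,\varepsilon>0$ such that every solution of the non-linear equation with $d_{BL}(\mu_0,\mu_\infty)\le\varepsilon$ satisfies
\begin{equation}\label{eq:main}
d_{BL}(\mu_t,\mu_\infty)\le Ce^{-\lambda t}\,d_{BL}(\mu_0,\mu_\infty),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CLS} it is also assumed that $b'$ and $f'$ are Lipschitz, and that the spiking rates along any two trajectories overlap (Assumption 2.3 there). We need neither. The infimum in \eqref{eq:rate} is printed in \cite{CLS} over $\R_+$, but is used there for all $v$. Section~\ref{sec:comparison} shows that writing $\R$ loses no generality and cannot be avoided.
\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Notations}
Under $\PP_{(v,x)}$, the first spike time has survival function and density
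\[
H_t(v)=\exp\Big(-\int_0^tf(\varphi_s(v))\,\dd s\Big),\qquad K_t(v)=f(\varphi_t(v))H_t(v).
\]
The later interspike intervals are independent of it and of each other, with density $K(t):=K_t(0)$. Until the end of Section~\ref{sec:linear}, $C$ is a constant that may change from line to line.

By \eqref{eq:rate}, there is $\rho>0$ with $H_t(v)\le Ce^{-2\rho t}$ for all $t,v$. Since $f$, $f'$ and $\partial_v\varphi$ are bounded, $|\partial_vH_t|+|\partial_vK_t|\le C(1+t)H_t$. Therefore
\begin{equation}\label{eq:HK}
H_t(v)+|\partial_vH_t(v)|+|\partial_vK_t(v)|\le Ce^{-\rho t},\qquad t\ge0,\ v\in\R .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:grad}}\label{sec:linear}
We begin with Doeblin's condition for the potential alone.

\begin{lemma}\label{lem:doeblin}
There are $t_1>0$, $p\in(0,1)$ and a probability measure $\pi$ on $\R$ such that $\PP_y(V_{t_1}\in\cdot)\ge p\,\pi$ for all $y\in E$.
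\end{lemma}
\begin{proof}
Choose $t_0$ with $\sup_vH_{t_0}(v)\le1/2$. The continuous probability density $K$ is positive on some interval $(r,r')$, so $K^{*n}$ is continuous and positive on $(nr,nr')$. Taking $n$ large, we find $t_1>t_0+1$ and $c\in(0,1)$ with $K^{*n}\ge c$ on $[t_1-t_0-1,t_1]$. At any $s\in[t_1-1,t_1]$, the density of the $(n+1)$-th spike time is then at least
\[
\int_0^{t_0}K_u(v)K^{*n}(s-u)\,\dd u\ge c/2 .
\]
Given that this spike occurs at time $s$, with probability at least $e^{-\|f\|_\infty}$ there is no spike in $(s,t_1]$, in which case $V_{t_1}=\varphi_{t_1-s}(0)$. We may thus take $p=\frac c2e^{-\|f\|_\infty}$, and for $\pi$ the image of the uniform law on $[0,1]$ under $u\mapsto\varphi_u(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Centering $g$ at most doubles its norm, so we may assume $\langle g,\mu_\infty\rangle=0$ and $\|g\|_{BL}\le1$. Put $u_t=P_tg$. We bound $\partial_xu_t$, then $u_t$, then $\partial_vu_t$.

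\emph{Step 1.} The processes $V$ and $Z$ do not depend on the initial value $x$, and $X_t$ is affine in $x$ with slope $e^{-t/\tau}(1-U)^{Z_t}$. Hence
\begin{equation}\label{eq:dx}
\partial_xu_t(y)=e^{-t/\tau}\,\E_y\big[(1-U)^{Z_t}\partial_xg(Y_t)\big],\qquad\|\partial_xu_t\|_\infty\le e^{-t/\tau}.
\end{equation}
By dominated convergence, $u_t(0,x)$ and $\partial_xu_t(0,x)$ are continuous in $(t,x)$.

\emph{Step 2.} By \eqref{eq:dx}, $u_{t+t_1}(y)=\E_y\,u_t(V_{t_1},X_{t_1})$ differs from $\E_y\,u_t(V_{t_1},0)$ by at most $e^{-t/\tau}$. By Lemma~\ref{lem:doeblin}, the latter function of $y$ has oscillation at most $(1-p)\osc u_t$. So
\[
\osc u_{t+t_1}\le(1-p)\osc u_t+2e^{-t/\tau}.
\]
Choose $0<\lambda_*<\min(\rho,1/\tau)$ such that $\theta:=(1-p)e^{\lambda_*t_1}<1$. The function $o_t=e^{\lambda_*t}\osc u_t$ is bounded on $[0,t_1]$ and satisfies $o_{t+t_1}\le\theta o_t+2e^{\lambda_*t_1}$, so it is bounded on $\R_+$, uniformly in $g$. As $\langle u_t,\mu_\infty\rangle=0$, we get
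\begin{equation}\label{eq:sup}
\|u_t\|_\infty\le\osc u_t\le Ce^{-\lambda_*t}.
\end{equation}

\emph{Step 3.} Conditioning on the first spike time, written as $t-s$, gives
\begin{equation}\label{eq:first}
u_t(v,x)=H_t(v)\,g(\varphi_t(v),\psi_t(x))+\int_0^tK_{t-s}(v)\,u_s\big(0,(1-U)\psi_{t-s}(x)\big)\,\dd s .
\end{equation}
The functions $H,K,\varphi,\psi,g$ are $C^1$. By Step 1, the integrand and its partial derivatives in $t,v,x$ are jointly continuous. Thus $u$ is $C^1$ on $\R_+\times E$. Because of the reset, $v$ enters the integral only through $K_{t-s}(v)$. So \eqref{eq:HK} and \eqref{eq:sup} yield
\[
\|\partial_vu_t\|_\infty\le Ce^{-\rho t}+C\int_0^te^{-\rho(t-s)}e^{-\lambda_*s}\,\dd s\le Ce^{-\lambda_*t}.
\]
Together with \eqref{eq:dx} and \eqref{eq:sup}, this is \eqref{eq:grad}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\lambda\in(0,\lambda')$. For a solution $Y$ of the non-linear equation, set
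\[
D_t:=d_{BL}(\mu_t,\mu_\infty),\qquad k_t:=a_t-\alpha=\langle h,\mu_t-\mu_\infty\rangle .
\]
Both are continuous in $t$, because $d_{BL}(\mu_s,\mu_t)\le\E[|Y_s-Y_t|\wedge2]\to0$ as $s\to t$.

\begin{lemma}\label{lem:duhamel}
For $g\in C^1_b$ and $t\ge0$,
\begin{equation}\label{eq:duhamel}
\langle g,\mu_t-\mu_\infty\rangle=\langle P_tg,\mu_0-\mu_\infty\rangle+\int_0^t\langle\partial_vP_{t-s}g,\mu_s\rangle\,k_s\,\dd s .
\end{equation}
\end{lemma}
\begin{proof}
Let $u_t=P_tg$. Differentiating \eqref{eq:first} at $t=0$ gives $\partial_tu_t|_{t=0}=Ag$ pointwise, where
\[
Ag(v,x)=(b(v)+\alpha)\,\partial_vg+\frac{1-x}\tau\,\partial_xg+f(v)\big[g(0,(1-U)x)-g(v,x)\big].
\]
Applying this to $u_t\in C^1_b$ and using the semigroup property, we get $\partial_tu_t=Au_t$. The process $Y$ has input $\alpha+k$, so It\^o's formula for $s\mapsto u_{t-s}(Y_s)$, which here is the chain rule between spikes, reads
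\[
g(Y_t)=u_t(Y_0)+\int_0^tk_s\,\partial_vu_{t-s}(Y_s)\,\dd s+M .
\]
The term $M$ is the integral, against the compensated Poisson measure, of a predictable function bounded by $2\|g\|_\infty\one_{\{s\le t,\,z\le\|f\|_\infty\}}$. It has mean zero. Take expectations and subtract $\langle g,\mu_\infty\rangle=\langle u_t,\mu_\infty\rangle$.
\end{proof}

The hypothesis on $\widehat\Theta_\alpha$ enters only through the next lemma. For $T\ge0$, let
\[
\|q\|_{\lambda,T}:=\Big(\int_0^Te^{2\lambda t}q_t^2\,\dd t\Big)^{1/2}.
\]

\begin{lemma}\label{lem:volterra}
The number $m:=\inf_{\Re z\ge-\lambda}|1-\widehat\Theta_\alpha(z)|$ is positive. For every continuous function $q$ and every $T\ge0$,
\[
m\,\|q\|_{\lambda,T}\le\|q-\Theta_\alpha*q\|_{\lambda,T}.
\]
\end{lemma}
\begin{proof}
On $\{\Re z\ge-\lambda\}$, the function $1-\widehat\Theta_\alpha$ is continuous, has no zero, and tends to $1$ at infinity by the Riemann--Lebesgue lemma. So $m>0$.

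For $\sigma\ge-\lambda$, define $B_\sigma w=w-(e^{-\sigma\cdot}\Theta_\alpha)*w$ on $L^2(\R_+)$. When functions are extended by zero to $\R$, this operator multiplies Fourier transforms by $1-\widehat\Theta_\alpha(\sigma+i\xi)$. Plancherel's identity gives $\|B_\sigma w\|_2\ge m\|w\|_2$.

Invertibility follows by the classical method of continuity. By Young's inequality, $\sigma\mapsto B_\sigma$ is Lipschitz in operator norm, and for large $\sigma$ we have $\|B_\sigma-\mathrm{Id}\|<1$, so that $B_\sigma$ is invertible. Whenever $B_\sigma$ is invertible, its inverse has norm at most $1/m$, and the Neumann series inverts every operator at distance less than $m$ from it. After finitely many steps we find that $B_{-\lambda}$ is invertible.

Let $w$ solve $B_{-\lambda}w=\one_{[0,T]}\,e^{\lambda\cdot}(q-\Theta_\alpha*q)$. On $[0,T]$, the functions $w$ and $e^{\lambda\cdot}q$ solve the same Volterra equation with bounded kernel, so they agree almost everywhere by Gronwall's lemma. Hence $m\|q\|_{\lambda,T}\le m\|w\|_2\le\|B_{-\lambda}w\|_2=\|q-\Theta_\alpha*q\|_{\lambda,T}$.
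\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=C_*\|h\|_{BL}$ and $\kappa=(2(\lambda_*-\lambda))^{-1/2}$. Thus $\kappa$ is the $L^2(\R_+)$ norm of $t\mapsto e^{-(\lambda_*-\lambda)t}$.

\emph{Step 1: choice of a neighborhood.} For $\delta>0$, define
\[
\omega_\delta(t):=\sup\big\{|\langle\partial_vP_th,\nu-\mu_\infty\rangle|:\ d_{BL}(\nu,\mu_\infty)\le\delta\big\},
\]
where $\nu$ ranges over probability measures. This is a supremum of continuous functions of $t$, hence measurable, and $\omega_\delta(t)\le2Le^{-\lambda_*t}$ by \eqref{eq:grad}. For fixed $t$, the function $\partial_vP_th$ is bounded and continuous. Since convergence for $d_{BL}$ implies weak convergence, $\omega_\delta(t)\to0$ as $\delta\to0$. By dominated convergence, we can fix $\delta>0$ such that
\begin{equation}\label{eq:small}
\int_0^\infty e^{\lambda t}\omega_\delta(t)\,\dd t\le\frac m2 .
\end{equation}

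\emph{Step 2: estimate inside the neighborhood.} Suppose that $D_t\le\delta$ on $[0,T]$. Since $\mu_0-\mu_\infty$ has total mass zero, \eqref{eq:grad} bounds the first term on the right of \eqref{eq:duhamel} by $C_*e^{-\lambda_*t}\|g\|_{BL}D_0$. Taking $g=h$ in \eqref{eq:duhamel}, we obtain
\[
|k_t-(\Theta_\alpha*k)(t)|\le Le^{-\lambda_*t}D_0+(\omega_\delta*|k|)(t),\qquad t\le T .
\]
Lemma~\ref{lem:volterra}, Young's inequality and \eqref{eq:small} now give
\[
m\|k\|_{\lambda,T}\le L\kappa D_0+\frac m2\|k\|_{\lambda,T},\qquad\text{that is,}\qquad\|k\|_{\lambda,T}\le\frac{2L\kappa}mD_0 .
\]
Next, take the supremum over $\|g\|_{BL}\le1$ in \eqref{eq:duhamel} at time $T$. By \eqref{eq:grad} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:apriori}
\begin{aligned}
e^{\lambda T}D_T&\le C_*D_0+C_*\int_0^Te^{-(\lambda_*-\lambda)(T-s)}e^{\lambda s}|k_s|\,\dd s\\
&\le C_*D_0+C_*\kappa\|k\|_{\lambda,T}\le CD_0,\qquad C:=C_*\Big(1+\frac{L}{m(\lambda_*-\lambda)}\Big).
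\end{aligned}
\end{equation}

\emph{Step 3: the solution stays in the neighborhood.} Let $\varepsilon=\delta/(2C)$ and $D_0\le\varepsilon$. In particular $D_0<\delta$. If the continuous function $D$ reached $\delta$ at a first time $T$, then \eqref{eq:apriori} would give $\delta=D_T\le C\varepsilon=\delta/2$. Hence $D_t<\delta$ for all $t$, and \eqref{eq:apriori} holds for all $T$. This is \eqref{eq:main}.
\end{proof}

\section{The original hypotheses, and an example}\label{sec:comparison}
\subsection{Recovering the original statement}
Assumptions 2.1 and 2.4 of \cite{CLS} contain our Assumption~\ref{ass:reg} and the first half of Assumption~\ref{ass:flow}. Assumption 2.5 of \cite{CLS} is \eqref{eq:rate} with the infimum written over $\R_+$. Theorem 2.9 of \cite{CLS} is then stated in terms of rates $0<\lambda'_\alpha\le\lambda_\alpha<\lambda_*$, where $\lambda_*$ is such that
\begin{equation}\label{eq:contraction}
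d_{BL}(\mu P_t,\nu P_t)\le C_0e^{-\lambda_*t}d_{BL}(\mu,\nu)
\end{equation}
for some $C_0$, all $t\ge0$ and all probability measures $\mu,\nu$ on $E$. Under our assumptions such a rate exists, since \eqref{eq:grad} implies \eqref{eq:contraction} by duality. Conversely, our assumptions hold whenever such a rate exists.

\begin{proposition}
Under the assumptions of \cite{CLS}, suppose that \eqref{eq:contraction} holds for some $\lambda_*>0$. Then \eqref{eq:rate} holds, and so does \eqref{eq:grad} with this same $\lambda_*$.
\end{proposition}
\begin{proof}
Let $\gamma=\int f(v)\,\mu_\infty(\dd v,\dd x)$. Taking $\mu=\delta_y$ and $\nu=\mu_\infty$ in \eqref{eq:contraction} gives
\[
\E_yZ_t=\int_0^t\E_yf(V_s)\,\dd s=\gamma t+O(1),
\]
uniformly in $y$ and $t$. Assumption 2.5 of \cite{CLS} gives $H_t(0)\to0$, so a neuron started at $v=0$ spikes infinitely often. Hence $\gamma>0$, and there is $T$ with $\E_yZ_T\ge1$ for all $y=(v,x)$. Conditioning on the first spike,
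\[
1\le(1+T\|f\|_\infty)(1-H_T(v))\le(1+T\|f\|_\infty)\int_0^Tf(\varphi_s(v))\,\dd s .
\]
Applying this at $v,\varphi_T(v),\varphi_{2T}(v),\dots$ and summing proves \eqref{eq:rate}. In particular $P_tg$ is $C^1$ for $g\in C^1_b$. Finally, \eqref{eq:contraction} for the pairs $(\delta_y,\mu_\infty)$ and $(\delta_y,\delta_{\tilde y})$ gives \eqref{eq:grad} with $C_*=2C_0$.
\end{proof}

Theorem~\ref{thm:main} with $\lambda'=\lambda'_\alpha$ therefore gives \cite[Theorem 2.9]{CLS}, and does so for every $\lambda\in(0,\lambda'_\alpha)$.

\subsection{An example with very negative potentials}
Conditions on $\R_+$ alone do not give stability among all laws on $E$. Take $b(v)=1-v$, $f(v)=(1+e^{-v})^{-1}$ and $J=0$. For any constant input $\alpha$, the flow is a contraction, and trajectories started in $\R_+$ stay above $\min(0,1+\alpha)$. The assumptions of \cite{CLS}, with infima over $\R_+$, thus hold. The compact set $[0,1]^2$ is preserved and carries an invariant measure $\mu_\infty$, by the Krylov--Bogolyubov theorem. Since $J=0$, the response function vanishes.

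Let $\mu_0=(1-\eta)\mu_\infty+\eta\,\delta_{(-R,1)}$ with $\eta>0$ small, so that $D_0\le2\eta$. For fixed $t$, we have $H_t(-R)\to1$ and $\varphi_t(-R)\to-\infty$ as $R\to\infty$, whence $D_t\to2\eta$. Then \eqref{eq:main} would force $1\le Ce^{-\lambda t}$ for all $t$, which is impossible.

\begin{remark}
The infimum over $\R_+$ does suffice when the state space is $\R_+\times[0,1]$. Suppose that $\mu_0$ and $\mu_\infty$ are carried by this set. If $b(0)\ge0$ and $J\ge0$, as in \cite{MNA}, no process leaves it, and Section~\ref{sec:proofs} applies to it unchanged. The same is true for any $J$ if $b(0)+\alpha>0$. One then also requires $\delta\|h\|_{BL}<b(0)+\alpha$ in \eqref{eq:small}, so that $b(0)+a_t>0$ as long as $D_t\le\delta$.
\end{remark}

\section{Appendix: existence and uniqueness}
Theorem~\ref{thm:main} was proved for an arbitrary solution. We check that, under Assumption~\ref{ass:reg}, there is exactly one for each initial condition.

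Solve \eqref{eq:sde} on $[0,T]$ for two bounded measurable inputs $a,\tilde a$, with the same $N$ and $Y_0$. Let $S$ be the first time at which only one of the two neurons spikes, and put $\Delta_t=e^{T\|b'\|_\infty}\int_0^t|a_s-\tilde a_s|\,\dd s$. For $s\le t$ with $s<S$, we have $X_s=\tilde X_s$ and, by Gronwall's lemma, $|V_s-\tilde V_s|\le\Delta_t$. Hence
\[
\PP(S\le t)=\E\int_0^{t\wedge S}|f(V_s)-f(\tilde V_s)|\,\dd s\le T\|f'\|_\infty\Delta_t ,
\]
and so $|\E h(Y_t)-\E h(\tilde Y_t)|\le\|h\|_{BL}(1+2T\|f'\|_\infty)\Delta_t$. Some iterate of the map $a\mapsto(\E h(Y_t))_{t\le T}$ is therefore a contraction for the supremum norm, and \eqref{eq:closure} has a unique solution on every $[0,T]$.

\end{document}
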